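# Finite Rank Approximation of Optimal Transport Maps on Function Spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** A measure on a Hilbert space often differs from a Gaussian reference only through $d$ linear observations. The optimal transport map to such a measure can have infinite rank, even when the measure is Gaussian. We prove that the loss is only logarithmic, for arbitrary non-Gaussian targets. An explicit subspace of dimension $O(d\log^2(1/\varepsilon))$, independent of the target, captures the optimal displacement to accuracy $\varepsilon$. No assumption on the covariance spectrum is needed, and the order of the dimension is optimal. For a target that is only approximately low dimensional, the additional error is controlled by the Kullback–Leibler error of the reduction, with the optimal exponent. When the target has bounded density relative to the reference, the map itself is approximated by the lift of a finite-dimensional Brenier map. This rests on a second theorem, a dimension-free coercivity inequality for log-concave sources that requires no regularity of the optimal map. Its consequences include Hölder stability and polynomial estimation rates for optimal transport maps in infinite dimensions.

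## 1 Introduction

We study when an optimal transport (OT) map on a function space can be computed in few dimensions. Let $\mathcal V$ be a separable real Hilbert space. Let the reference measure $\mu=\mathcal N(0,\Sigma)$ have injective covariance, scaled so that $\|\Sigma\|=1$. For a target measure $\nu$ with finite second moment, $T$ denotes the OT map from $\mu$ to $\nu$ for the cost $\|u-v\|^2$.

Baptista, Hosseini and Hsu [2] describe low-dimensional modifications of $\mu$ by the class $\mathcal P_\psi(\mu)$ of measures that share the conditionals of $\mu$ on the fibers of a map $\psi$. We take $\psi:\mathcal V\to\mathbb R^d$ to be bounded, linear and surjective. Each member of the class is then the image of $\mu$ under a finite rank map
$$u\mapsto u+\Sigma\psi^*\rho(\psi(u)),\qquad \rho:\mathbb R^d\to\mathbb R^d. \tag{1.1}$$
Replacing a general target by a member of the class costs the *class error*
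$$\mathcal E=\min_{\eta\in\mathcal P_\psi(\mu)}\mathrm D_{\rm KL}(\nu,\eta).$$

OT maps do not have the form (1.1). For a Gaussian member of the class with a definite covariance perturbation, the closed range of $T-I$ is the entire $\Sigma$-invariant subspace generated by $\operatorname{Range}(\psi^*)$ [2, Theorem 3.9]. This subspace is typically infinite dimensional. The proof uses a closed formula for $T$, and for non-Gaussian members only the containment in that subspace is obtained [2, Remark 3.11]. It was therefore unclear whether dimension reduction helps with OT at all.

We show that it does. After $\psi$ is enlarged by a factor of order $\log^2(1/\varepsilon)$, maps of the form (1.1) approximate $T$ up to $\varepsilon$ and a power of the class error.

**Example 1.1.** Let $\mu$ be a Gaussian process on a Sobolev space $\mathcal V$ where point evaluation is bounded. Consider the multimodal posterior from [2],
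$$\nu(\mathrm du)\propto\exp\Big(-\frac1{2\sigma^2}\sum_{i=1}^d(u(x_i)^2-y_i)^2\Big)\mu(\mathrm du).$$
No formula for $T$ is available. By Theorem 3.1, $T$ is determined to accuracy $\varepsilon$ in $L^2(\mu)$ by one OT problem in dimension $O(d\log^2(1/\varepsilon))$. This holds however slowly the eigenvalues of $\Sigma$ decay, and the subspace does not depend on the data $y$.

**Summary of contributions.**

1. We construct subspaces of dimension at most $d(m^2+1)$ that capture the optimal displacement of every target, up to an error of order $\sqrt{\mathcal E}+2^{-m/2}$. The reduced problem gives the optimal cost up to the square of this error. For targets of bounded density it gives the map itself (Theorem 3.1).
2. For a log-concave source and a target of bounded relative density, we prove that nearly optimal couplings are close to the OT map, with universal constants (Theorem 3.2). This gives dimension-free Hölder stability of OT maps (Corollary 3.3).
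3. We show that the order of the rank and the exponents of $\mathcal E$ in our bounds for the displacement and the map are optimal, as is the exponent in Theorem 3.2 (Theorem 3.4).
4. We show that any model for the $d$-dimensional marginal yields an approximation of the infinite-dimensional OT map. In particular, the map can be estimated at a polynomial rate without smoothness assumptions (Corollary 4.2).

**Outline.** Section 2 reviews related work and the results we use. Section 3 states the theorems, and Section 4 gives an algorithm and applications. Section 5 proves the upper bounds, and Appendix A proves the lower bounds.

**Notation.** We write $\mathcal P_2$ for the probability measures on $\mathcal V$ with finite second moment, and $G\sharp\mu$ for a pushforward. For a random vector $U$, let $\|U\|_2=(\mathbb E\|U\|^2)^{1/2}$. Maps on $\mathcal V$ are regarded as random vectors under $\mu$. The Cameron–Martin norm is $|h|_\Sigma=\|\Sigma^{-1/2}h\|\ge\|h\|$. We put
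$$W=W_2(\mu,\nu),\qquad \bar\psi=(\psi\Sigma\psi^*)^{-1/2}\psi,\qquad M^2=\int\|\bar\psi(u)\|^2\,\nu(\mathrm du),$$
so that $\bar\psi\sharp\mu=\mathcal N(0,I_d)$. The *excess* $\zeta\ge0$ of a coupling $(X,Y)$ of $\mu$ and $\nu$ is defined by
$$\|Y-X\|_2^2=W^2+\zeta^2.$$
The letters $c,C$ denote positive universal constants unless they carry subscripts.

## 2 Background and related work

### 2.1 Dimension reduction for transport maps

Likelihood-informed subspace methods choose $\psi$ to make the class error small [27]. Lazy maps [4] use transports of the form (1.1). These methods approximate the target measure and make no claim about the OT map.

Within OT, the spiked model of [18] assumes that the displacement is low dimensional. Subspace detours [17] construct plans that are optimal on a chosen subspace. The polynomial estimation rates of [20] in infinite dimensions assume a mixed or anisotropic smoothness of the map, and that paper proves logarithmic lower bounds for a natural $C^1$ class. Sieve estimators for the Cameron–Martin cost are studied in [12]. Here we derive approximability of the map from properties of the measures.

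For Gaussian targets the question belongs to linear algebra. Rapid singular value decay is known for low-rank updates of matrix square roots [22] and for solutions of Sylvester equations with low-rank data [3]. Our subspaces borrow from such work the use of Krylov spaces and geometrically graded spectral scales. The proof is different, since a general target provides no matrix equation.

### 2.2 Stability of optimal transport maps

If $T$ is Lipschitz, nearly optimal couplings are close to it, with constants depending on its Lipschitz norm [10, 14]. Without regularity of $T$, Hölder stability in $\mathbb R^n$ was proved in [6]. The sharp coercivity estimate for bounded, compactly supported source densities and bounded targets is due to Mérigot [16], and was extended by Ford [8]. The sharp exponent $1/3$ for $W_2$-stability with log-concave sources and bounded targets comes from [19, 13, 21, 26].

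All these estimates for irregular maps have constants that depend on $n$. For a Gaussian source and targets in the unit ball, this dependence is unavoidable [25, Section 1.2]. Dimension-free stability is known for the potentials [13, 21], but the known passage from potentials to maps brings the dimension back.

The argument closest to our Theorem 3.2 is that of Wang and Wang [25]. They combine the Fenchel–Young gap with Moreau–Yosida regularization, a device also used by Carlier [5], and we use the same combination. They control the regularization error through the total variation of the source density, which grows with the dimension. We control it through displacement convexity of the entropy. To our knowledge, this gives the first dimension-free Hölder estimate for OT maps that need not be regular.

### 2.3 Optimal transport on Hilbert spaces

A measure is *regular* if it vanishes on every set that is null for all nondegenerate Gaussian measures. Nondegenerate Gaussians are regular, as are absolutely continuous measures on $\mathbb R^n$. We use four standard facts.

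- **(T1)** If $\mu\in\mathcal P_2$ is regular and $\nu\in\mathcal P_2$, the optimal coupling is unique and is induced by a map $T$ [1, Theorem 6.2.10].
- **(T2)** In that case there is a proper lower semicontinuous convex $\varphi$ with $\varphi\in L^1(\mu)$, $\varphi^*\in L^1(\nu)$, and $T(u)\in\partial\varphi(u)$ for $\mu$-almost every $u$ [24, Theorem 5.10].
- **(T3)** If $\mu$ is log-concave, then $\mathrm D_{\rm KL}(\cdot,\mu)$ is geodesically convex on $(\mathcal P_2,W_2)$ [15], [1, Theorem 9.4.11].
- **(T4)** If $\gamma$ is Gaussian with covariance at most $I$, then $W_2^2(\eta,\gamma)\le2\,\mathrm D_{\rm KL}(\eta,\gamma)$ for every $\eta$ [23, 7].

## 3 Low-dimensional structure of optimal transport maps

### 3.1 The reduced transport problem

For a finite-dimensional subspace $E\subset\mathcal V$, let $P_E$ be the orthogonal projection onto $E$. Let $\Pi_E$ be the projection onto $\Sigma E$ along $E^\perp$, and put $Q_E=I-\Pi_E$. For a basis of $E$ with $\langle\Sigma e_i,e_j\rangle=\delta_{ij}$,
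$$\Pi_Eu=\sum_i\langle u,e_i\rangle\Sigma e_i,\qquad |\Pi_Eu|_\Sigma^2=\sum_i\langle u,e_i\rangle^2. \tag{3.1}$$
Thus $\Pi_E$ is an orthogonal projection on the Cameron–Martin space. For $X\sim\mu$, the vectors $\Pi_EX$ and $Q_EX$ are independent.

Let $\mathcal P_E(\mu)$ be the set of laws of $\xi+Q_EX$, where $\xi\in\Sigma E$ is independent of $X$. For $E_\psi=\operatorname{Range}(\psi^*)$, this set is $\mathcal P_\psi(\mu)$. We write $\Pi_\psi,Q_\psi$ for the corresponding projections, and note that $|\Pi_\psi u|_\Sigma=\|\bar\psi(u)\|$.

Let $\nu^E$ be the member of $\mathcal P_E(\mu)$ with $\xi\sim\Pi_E\sharp\nu$. For $Y\sim\nu$, let $\nu_w$ be the law of $Q_EY$ given $\Pi_EY=w$. By the chain rule, as in [2, Proposition 3.12],
$$\mathcal E(E):=\min_{\eta\in\mathcal P_E(\mu)}\mathrm D_{\rm KL}(\nu,\eta)=\mathrm D_{\rm KL}(\nu,\nu^E)=\int\mathrm D_{\rm KL}(\nu_w,Q_E\sharp\mu)\,(\Pi_E\sharp\nu)(\mathrm dw). \tag{3.2}$$
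If $E\subset E'$, the identity $Q_EX=Q_E\Pi_{E'}X+Q_{E'}X$ gives $\mathcal P_E(\mu)\subset\mathcal P_{E'}(\mu)$. In particular, $\mathcal E(E)\le\mathcal E$ whenever $E\supset E_\psi$.

Fix an integer $m\ge1$. For $0\le j<m$, let $B_j$ be the spectral projection of $\Sigma$ for the band $(2^{-j-1},2^{-j}]$. Let $B_m$ be the spectral projection for $(0,2^{-m}]$. For $0\le k\le m$, define
$$E_k=B_mE_\psi+\operatorname{span}\{\Sigma^iB_je:\ e\in E_\psi,\ 0\le j<m,\ 0\le i<k\}. \tag{3.3}$$
We abbreviate the associated projections by $P_k,\Pi_k,Q_k$. Then
$$E_\psi\subset E_1\subset\dots\subset E_m,\qquad\dim E_m\le d(m^2+1).$$

Let $F$ be the Brenier map from $\Pi_m\sharp\mu$ to $\Pi_m\sharp\nu$ on the finite-dimensional space $\Sigma E_m$, equipped with the norm of $\mathcal V$. Its lift is
$$T_m(u)=F(\Pi_mu)+Q_mu. \tag{3.4}$$
This map has the form (1.1), with $\psi$ replaced by coordinates for $E_m$, and it pushes $\mu$ to $\nu^{E_m}$. If $\nu\in\mathcal P_\psi(\mu)$, it pushes $\mu$ exactly to $\nu$.

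**Theorem 3.1 (Truncation of optimal transport).** *Let $\nu\in\mathcal P_2$, and set*
$$\alpha=\sqrt{\mathcal E}+2^{-m/2}\big(\sqrt d+M\big).$$
*The following hold with a universal constant $C$.*

1. *The optimal displacement is close to $\Sigma E_m$:*
$$\|Q_m(T-I)\|_2\le C\alpha.$$
2. *The reduced problem gives the optimal cost to second order:*
$$\big|\,\|T_m-I\|_2^2-W^2\big|\le C\alpha^2.$$
3. *If $\nu\le e^K\mu$, then*
$$\|T-T_m\|_2^2\le C(1+K)\,\alpha.$$

Parts 1 and 2 apply to every member of $\mathcal P_\psi(\mu)$ with finite second moment, including those singular to $\mu$. The hypothesis of part 3 holds for every posterior $\nu=Z^{-1}e^{-\Phi}\mu$ with $\Phi\ge0$, with $K=\log(1/Z)$. This is the standing normalization in [2, Section 6]. Under it, (T4) gives $M\le\sqrt d+\sqrt{2K}$ and $W^2\le2K$.

*Proof sketch.* Keep the $\Pi_k$-components of the optimal coupling, and replace the other components by a shared Gaussian sample. Optimality bounds the displacement outside $E_k$ by the part of $\Pi_k(T-I)$ that lies outside $E_k$. On each band, the angle between $E_k$ and $\Sigma E_k$ is small, and $\Sigma E_{k-1}$ lies in both spaces. The error therefore contracts by a fixed factor at each step in $k$. This gives parts 1 and 2, and part 3 follows from the next theorem. The full proof is in Section 5.

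### 3.2 Nearly optimal couplings

In this subsection the source need not be Gaussian.

**Theorem 3.2 (Dimension-free coercivity).** *Let $\mu\in\mathcal P_2$ be regular and log-concave, and let $\nu\le e^K\mu$ be a probability measure. Every coupling $(X,Y)$ of $\mu$ and $\nu$ with excess $\zeta$ satisfies*
$$\|Y-T(X)\|_2^2\le2\zeta^2+6\sqrt{2+K}\;W\zeta.$$

The map $T$ may be discontinuous here, and neither measure needs bounded support.

**Corollary 3.3 (Dimension-free stability).** *Under the same assumptions, let $G$ be a Borel map with $W_2(G\sharp\mu,\nu)\le\delta$ and $\|G-I\|_2\le W+\delta$. Then*
$$\|G-T\|_2\le3\delta+6\,(2+K)^{1/4}\,W^{3/4}\,\delta^{1/4}.$$
*In particular, this holds for the OT map $G$ from $\mu$ to an arbitrary $\nu'\in\mathcal P_2$, with $\delta=W_2(\nu,\nu')$.*

*Proof.* If $\delta\ge W$, then $\|G-T\|_2\le2W+\delta\le3\delta$. Otherwise, use gluing to find $X\sim\mu$ and $Y\sim\nu$ with $\|Y-G(X)\|_2\le\delta$. Their excess satisfies $\zeta^2\le(W+2\delta)^2-W^2\le8W\delta$. Theorem 3.2 gives
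$$\|Y-T(X)\|_2^2\le16W\delta+17\sqrt{2+K}\,W^{3/2}\delta^{1/2}\le36\sqrt{2+K}\,W^{3/2}\delta^{1/2}.$$
The triangle inequality completes the proof. ∎

### 3.3 Lower bounds

**Theorem 3.4 (Sharpness).**

1. *For every $d$ there are $\mu$, $\psi$ and a Gaussian $\nu\in\mathcal P_\psi(\mu)$, with $M^2=d/2$ and $\nu\le2^{d/2}\mu$, such that*
$$\|T-G\|_2\ge c\sqrt d\,e^{-24\sqrt{r/d}}$$
*for every $r\ge0$ and every map $G$ for which $G-I$ takes values in an $r$-dimensional subspace.*
2. *Let $\mu=\mathcal N(0,I_2)$ and $\psi(u)=u_1$. There are targets $\nu_\theta\le C\mu$, for $0<\theta\le1/8$, with $\mathcal E\le C\theta^2$ and*
$$\|Q_m(T-I)\|_2\ge c\theta,\qquad\|T-I-\rho\circ\psi\|_2^2\ge c\theta$$
*for every $m$ and every measurable $\rho:\mathbb R\to\mathbb R^2$.*

By part 1, the dimension $d\log^2(1/\varepsilon)$ is necessary for accuracy $\varepsilon\sqrt d$ as $\varepsilon\to0$. This remains so even if the subspace may depend on the target. By part 2, the exponents of $\mathcal E$ in parts 1 and 3 of Theorem 3.1 are optimal. Appendix A shows that the same example makes the power of $\zeta$ in Theorem 3.2 optimal.

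## 4 Computational methods

The methods of [2] fit a generative model to the marginal $\psi\sharp\nu$. The same fitted model also yields an approximation of the OT map.

**Algorithm 4.1 (Reduced optimal transport map).** *Input:* $\Sigma$, $\psi$, $m$, and a model $\hat\eta_\psi$ for $\psi\sharp\nu$ with finite second moment.

1. Form $E_m$ by (3.3).
2. Let $\hat\eta$ be the member of $\mathcal P_\psi(\mu)$ with marginal $\hat\eta_\psi$.
3. Compute the Brenier map $\hat F$ from $\Pi_m\sharp\mu$ to $\Pi_m\sharp\hat\eta$.
4. Return $\hat T=\hat F\circ\Pi_m+Q_m$.

**Corollary 4.2.** *Let $\nu\le e^K\mu$, and put $\Delta=W_2(\bar\psi\sharp\hat\eta,\bar\psi\sharp\nu)$. Then*
$$\|\hat T-T\|_2\le C(\alpha+\Delta)+C(1+K)(\alpha+\Delta)^{1/4}.$$
*Suppose also that $\nu\in\mathcal P_\psi(\mu)$, that $\hat\eta_\psi$ is the empirical measure of $n\ge2$ independent draws from $\psi\sharp\nu$, and that $m=\lceil\log_2n\rceil$. Then*
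$$\mathbb E\|\hat T-T\|_2\le C_{d,K}\,n^{-1/(4\max(d,5))}.$$

*Proof.* Two members of $\mathcal P_\psi(\mu)$ can be coupled with the same $Q_\psi X$. Their $W_2$ distance is therefore at most that of their $\bar\psi$-marginals. Together with Lemma 5.1 below, this gives $W_2(\hat\eta,\nu)\le\Delta+\sqrt{2\mathcal E}$.

The measure $\hat\eta$ has zero class error, its moment is at most $M+\Delta$, and $\hat T\sharp\mu=\hat\eta$. Part 2 of Theorem 3.1, applied to $\hat\eta$, gives
$$\|\hat T-I\|_2\le W_2(\mu,\hat\eta)+C2^{-m/2}(\sqrt d+M+\Delta)\le W+C(\alpha+\Delta).$$
Corollary 3.3 and $W^2\le2K$ prove the first claim.

For the second claim, $\alpha\le C_{d,K}n^{-1/2}$. Every moment of $\bar\psi\sharp\nu$ is at most $e^K$ times a Gaussian moment. Hence $\mathbb E\Delta^2\le C_{d,K}n^{-2/\max(d,5)}$ by [9, Theorem 1], and Jensen's inequality finishes the proof. ∎

The rate and its constant do not depend on $\Sigma$ or on the dimension of $\mathcal V$.

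**Remark 4.3 (Likelihood-informed subspaces).** Let $\nu=Z^{-1}e^{-\Phi}\mu$ with $\Phi\ge0$ differentiable, and suppose that $\mathbb E_\nu[\nabla\Phi\nabla\Phi^*]$ is bounded. Let $\lambda_1\ge\lambda_2\ge\cdots$ be the eigenvalues of $\Sigma^{1/2}\mathbb E_\nu[\nabla\Phi\nabla\Phi^*]\Sigma^{1/2}$. The likelihood-informed choice of $\psi$ satisfies $\mathcal E\le\frac12\sum_{j>d}\lambda_j$; see [27] and [2, Section 6.3]. Part 3 of Theorem 3.1 then reads
$$\|T-T_m\|_2\le C_K\Big[\Big(\sum_{j>d}\lambda_j\Big)^{1/4}+d^{1/4}2^{-m/4}\Big].$$
The usual certificate for the posterior is thus also a certificate for the OT map.

**Remark 4.4 (Singular targets).** Let $\nu\in\mathcal P_\psi(\mu)$ have $\bar\psi$-marginal supported in the centered ball of radius $b$. Noise-free conditionals of $\mu$ are examples. Convolve this marginal with the uniform law on the centered ball of radius $2^{-m/2}$. This gives $\nu'\in\mathcal P_\psi(\mu)$ with $W_2(\nu,\nu')\le2^{-m/2}$ and $\nu'\le e^{C_{d,b}m}\mu$. By part 2 of Theorem 3.1, Corollary 3.3 applies to the target $\nu'$ with both $G=T$ and $G=T_m$, for $\delta=C_{d,b}2^{-m/2}$. Therefore
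$$\|T-T_m\|_2\le C_{d,b}\,m^{1/4}2^{-m/8}.$$

## 5 Error analysis

### 5.1 Localization of the displacement

We may assume $\mathcal E<\infty$. Write $P_E^\perp=I-P_E$, and define
$$N_E=P_E^\perp\Pi_E,\qquad N_k=N_{E_k}.$$
Since $Q_E$ maps into $E^\perp$,
$$P_E\Pi_E=P_E,\qquad Q_E=P_E^\perp-N_E. \tag{5.1}$$

**Lemma 5.1 (Coupling along fibers).** *Let $E\supset E_\psi$. Let $\xi\sim\Pi_E\sharp\nu$ and $Z\sim Q_E\sharp\mu$ be independent. On an enlarged probability space there is $R\in E^\perp$ with*
$$\xi+Z+R\sim\nu,\qquad\|R\|_2\le\sqrt{2\mathcal E}.$$

*Proof.* Choose optimal couplings of $Q_E\sharp\mu$ and $\nu_w$, measurably in $w$ [24, Corollary 5.22]. Given $\xi=w$ and $Z$, draw $Z'$ so that $(Z,Z')$ has this coupling as its conditional law given $\xi=w$. Then $\xi+Z'\sim\nu$, and $R=Z'-Z$ lies in $E^\perp$.

The covariance of $Q_E\sharp\mu$ is at most $\Sigma$, hence at most $I$. So (T4) and (3.2) give $\|R\|_2^2\le2\mathcal E(E)\le2\mathcal E$. ∎

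**Lemma 5.2 (Comparison).** *Let $(X,Y)$ couple $\mu$ and $\nu$ with excess $\zeta$, and put $U=Y-X$. For $E\supset E_\psi$,*
$$\|Q_EU\|_2\le2\|N_EU\|_2+\sqrt{2\mathcal E}+\zeta.$$
*Moreover, $W\le\sqrt d+M+\sqrt{2\mathcal E}$.*

*Proof.* Take $Z\sim Q_E\sharp\mu$ independent of $(X,Y)$, and apply Lemma 5.1 with $\xi=\Pi_EY$. Then
$$(\Pi_EX+Z,\ \Pi_EY+Z+R)$$
couples $\mu$ and $\nu$, with displacement $\Pi_EU+R$. By (5.1), the components of this displacement in $E$ and $E^\perp$ are $P_EU$ and $N_EU+R$. Consequently
$$\|P_EU\|_2^2+\|P_E^\perp U\|_2^2=W^2+\zeta^2\le\|P_EU\|_2^2+\|N_EU+R\|_2^2+\zeta^2.$$
Thus $\|P_E^\perp U\|_2\le\|N_EU\|_2+\sqrt{2\mathcal E}+\zeta$, and the first claim follows from (5.1).

For $E=E_\psi$, the same coupling gives
$$W\le\|\Pi_\psi X\|_2+\|\Pi_\psi Y\|_2+\|R\|_2.$$
The first two terms are at most $\sqrt d$ and $M$, because $\|\Pi_\psi u\|\le|\Pi_\psi u|_\Sigma=\|\bar\psi(u)\|$. ∎

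The next lemma is linear algebra. Its angle estimate is the Kantorovich inequality.

**Lemma 5.3 (Contraction on bands).** *For $1\le k\le m$ and $u\in\mathcal V$,*
$$\|N_ku\|\le2^{-3/2}\|Q_{k-1}u\|+\|\Pi_0u\|.$$

*Proof.* Each $B_j$ preserves $E_k$, $E_k^\perp$ and $\Sigma E_k$. It therefore commutes with $P_k$, $\Pi_k$ and $N_k$, and the same holds with $k-1$ in place of $k$. Since $B_mE_k=E_0$, we have $\Pi_kB_m=\Pi_0$. Hence $\|N_kB_mu\|\le\|\Pi_0u\|$.

By (3.3), the vector $\Pi_{k-1}(I-B_m)u$ belongs to
$$\Sigma(I-B_m)E_{k-1}\subset E_k\cap\Sigma E_k,$$
and $N_k$ vanishes on this intersection. It follows that
$$N_k(I-B_m)u=N_k(I-B_m)Q_{k-1}u.$$
The bands are mutually orthogonal, so it remains to show that $\|N_kB_j\|\le2^{-3/2}$ for $j<m$.

Let $x\in\operatorname{Range}(B_j)$, and write $\Pi_kx=\Sigma e$ with $e\in B_jE_k$. We may assume $e\ne0$. With $a=2^{-j-1}$, we have $\langle(\Sigma-a)e,(2a-\Sigma)e\rangle\ge0$. Therefore
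$$3a\langle\Sigma e,e\rangle\ge\|\Sigma e\|^2+2a^2\|e\|^2\ge2\sqrt2\,a\,\|\Sigma e\|\,\|e\|.$$
Since $e\in E_k$, this gives
$$\|P_k\Sigma e\|\ge\frac{\langle\Sigma e,e\rangle}{\|e\|}\ge\frac{2\sqrt2}3\|\Sigma e\|.$$
Using (5.1), we conclude that
$$\|N_kx\|^2=\|\Sigma e\|^2-\|P_k\Sigma e\|^2\le\tfrac18\|P_k\Sigma e\|^2=\tfrac18\|P_kx\|^2\le\tfrac18\|x\|^2.\qquad∎$$

**Proposition 5.4 (Localization).** *Let $(X,Y)$ couple $\mu$ and $\nu$ with excess $\zeta$, and put $U=Y-X$. Then*
$$\|Q_mU\|_2+\|N_mU\|_2\le C(\alpha+\zeta).$$

*Proof.* We first bound $\tau=\|\Pi_0U\|_2$. The range of $\Pi_0$ lies in that of $B_m$, so $\|\Pi_0u\|\le2^{-m/2}|\Pi_0u|_\Sigma$. Decompose $U=\Pi_\psi Y+Q_\psi Y-X$. By (3.1) and $\dim E_0\le d$,
$$\mathbb E|\Pi_0\Pi_\psi Y|_\Sigma^2\le M^2,\qquad\mathbb E|\Pi_0X|_\Sigma^2\le d.$$

For the middle term, data processing in (3.2) gives $\mathrm D_{\rm KL}(Q_\psi\sharp\nu,Q_\psi\sharp\mu)\le\mathcal E$. In the coordinates (3.1), $\Pi_0Q_\psi X$ is a centered Gaussian vector of dimension at most $d$, with covariance at most the identity. The Donsker–Varadhan inequality yields
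$$\tfrac14\mathbb E|\Pi_0Q_\psi Y|_\Sigma^2\le\mathcal E+\log\mathbb E\exp\big(\tfrac14|\Pi_0Q_\psi X|_\Sigma^2\big)\le\mathcal E+\tfrac d2\log2.$$
Combining the three terms,
$$\tau\le2^{-m/2}\big(M+\sqrt d+\sqrt{4\mathcal E+2d}\big)\le3\alpha.$$

Now let $q_k=\|Q_kU\|_2$. For $1\le k\le m$, Lemmas 5.2 and 5.3 give
$$q_k\le2^{-1/2}q_{k-1}+2\tau+\sqrt{2\mathcal E}+\zeta.$$
Also $q_0\le W+\zeta+\tau$. Iterating, we obtain
$$q_k\le2^{-k/2}W+C(\alpha+\zeta),\qquad0\le k\le m.$$
The last assertion of Lemma 5.2 gives $2^{-m/2}W\le\sqrt2\,\alpha$. Thus $q_{m-1}$ and $q_m$ are at most $C(\alpha+\zeta)$. Finally, Lemma 5.3 gives $\|N_mU\|_2\le2^{-3/2}q_{m-1}+\tau$. ∎

### 5.2 Coercivity

In this subsection, $\mu$ and $\nu$ satisfy the hypotheses of Theorem 3.2. The following lemma is a standard consequence of displacement convexity. We include the proof because we need its constant to tend to one as $s\to0$.

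**Lemma 5.5.** *For $0<s<1$, the interpolant $\mu_s=((1-s)I+sT)\sharp\mu$ satisfies $\mu_s\le e^{sK}\mu$.*

*Proof.* Let $A$ be a Borel set with $p=\mu_s(A)>0$. Let $\mu'$ be $\mu$ conditioned on $\{u:(1-s)u+sT(u)\in A\}$, and put $\nu'=T\sharp\mu'$. Then $\mu'\le\mu/p$ and $\nu'\le e^K\mu/p$.

Restrictions of optimal couplings are optimal, and $\mu'$ is regular. By (T1), the curve $\mu'_t=((1-t)I+tT)\sharp\mu'$ is the unique geodesic from $\mu'$ to $\nu'$. By (T3),
$$\mathrm D_{\rm KL}(\mu_s',\mu)\le(1-s)\log(1/p)+s\big(K+\log(1/p)\big)=\log(1/p)+sK.$$
Since $\mu_s'$ is concentrated on $A$, the left side is at least $\log(1/\mu(A))$. Hence $p\le e^{sK}\mu(A)$. ∎

*Proof of Theorem 3.2.* Let $\varphi$ be as in (T2), and consider the Fenchel–Young gap
$$g(x,y)=\varphi(x)+\varphi^*(y)-\langle x,y\rangle.$$
It vanishes almost surely at $(X,T(X))$. Since $Y$ and $T(X)$ have the same law,
$$\mathbb E\,g(X,Y)=\mathbb E\langle X,T(X)-Y\rangle=\zeta^2/2. \tag{5.2}$$

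Fix $0<s<1$. For each $x\in\mathcal V$ there is a unique pair $(z,w)$ with
$$w\in\partial\varphi(z),\qquad x=(1-s)z+sw.$$
Indeed, $z$ is the minimizer of $\frac{1-s}2\|z\|^2+s\varphi(z)-\langle x,z\rangle$. The pair depends continuously on $x$, because proximal maps are Lipschitz. Define the regularized displacement
$$S_s(x)=w-x=\frac{1-s}s(x-z).$$

For any $y$, add the inequalities $\varphi(x)\ge\varphi(z)+\langle w,x-z\rangle$ and $\varphi^*(y)\ge\langle y,z\rangle-\varphi(z)$. This gives
$$g(x,y)\ge\langle y-w,z-x\rangle=-\frac s{1-s}\big\langle y-x-S_s(x),\,S_s(x)\big\rangle.$$
Expanding $\|y-x\|^2$, we obtain the pointwise inequality
$$\|y-x-S_s(x)\|^2+\|S_s(x)\|^2\le\|y-x\|^2+\frac{2(1-s)}s\,g(x,y).$$
Taking expectations and using (5.2),
$$\|Y-X-S_s(X)\|_2^2\le\frac{\zeta^2}s+W^2-\int\|S_s\|^2\,\mathrm d\mu. \tag{5.3}$$

The last integral nearly cancels $W^2$. By uniqueness of the pair $(z,w)$,
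$$S_s\big((1-s)u+sT(u)\big)=(1-s)(T(u)-u)\quad\text{for $\mu$-almost every }u.$$
Lemma 5.5 therefore gives
$$\int\|S_s\|^2\,\mathrm d\mu\ge e^{-sK}\int\|S_s\|^2\,\mathrm d\mu_s=e^{-sK}(1-s)^2W^2\ge\big(1-s(2+K)\big)W^2.$$
Put $L=(2+K)W^2$. Then (5.3) becomes
$$\|Y-X-S_s(X)\|_2^2\le\zeta^2/s+sL.$$
Applied to the optimal coupling, the same bound gives $\|T(X)-X-S_s(X)\|_2^2\le sL$. Hence
$$\|Y-T(X)\|_2^2\le2\zeta^2/s+4sL.$$
If $\zeta$ and $L$ are positive, take $1/s=1+\sqrt{2L}/\zeta$. The right side is then at most $2\zeta^2+4\sqrt{2L}\,\zeta$, and $4\sqrt2<6$. If $\zeta=0$ or $L=0$, let $s\to0$ or $s\to1$, respectively. ∎

### 5.3 Convergence of the reduced map

*Proof of Theorem 3.1.* Part 1 is Proposition 5.4 for the optimal coupling, which has $\zeta=0$.

For part 2, put $S=T-I$ and $W_m=\|T_m-I\|_2=W_2(\Pi_m\sharp\mu,\Pi_m\sharp\nu)$. Projecting the optimal coupling by $\Pi_m$, and using (5.1) and Proposition 5.4, gives
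$$W_m^2\le\|\Pi_mS\|_2^2=\|P_mS\|_2^2+\|N_mS\|_2^2\le W^2+C\alpha^2. \tag{5.4}$$

For the opposite bound, let $X\sim\mu$. Apply Lemma 5.1 to the independent vectors $\xi=F(\Pi_mX)$ and $Z=Q_mX$. We obtain
$$Y=T_m(X)+R\sim\nu,\qquad R\in E_m^\perp,\qquad\|R\|_2\le\sqrt2\,\alpha.$$
Let $U=Y-X$, and let $\zeta$ be the excess of $(X,Y)$. Since $T_m(X)-X\in\Sigma E_m$, we have $\Pi_mU=T_m(X)-X$. Since $R\in E_m^\perp$, we have $\langle\Pi_mU,R\rangle=\langle N_mU,R\rangle$. Proposition 5.4 now gives
$$W^2+\zeta^2=W_m^2+2\,\mathbb E\langle N_mU,R\rangle+\|R\|_2^2\le W_m^2+C\alpha(\alpha+\zeta). \tag{5.5}$$
Combining (5.4) and (5.5) yields $\zeta^2\le C\alpha^2+C\alpha\zeta$, so
$$\zeta\le C\alpha. \tag{5.6}$$
Substituting this in (5.5) gives $W^2\le W_m^2+C\alpha^2$, which proves part 2.

For part 3, (T4) gives $W^2\le2K$. It also gives $W_m^2\le2K$, because $\Pi_m\sharp\mu$ has covariance at most $\Sigma$ and $\Pi_m\sharp\nu\le e^K\Pi_m\sharp\mu$. So $\|T-T_m\|_2^2\le8K$, which suffices if $\alpha\ge1$. If $\alpha<1$, apply Theorem 3.2 to the coupling just constructed. By (5.6),
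$$\|T-T_m\|_2^2\le2\|R\|_2^2+2\|Y-T(X)\|_2^2\le C\alpha^2+C\sqrt{K(2+K)}\,\alpha\le C(1+K)\alpha.\qquad∎$$

### 5.4 Discussion

The class error, introduced in [2] to measure the approximation of a target, also governs the approximation of its OT map. Requiring the map to be optimal costs a squared logarithm in the rank, and this cost is unavoidable.

Several questions remain. Theorem 3.1 locates the displacement up to a root-exponential error, but it does not identify its exact closed span, which is the question raised in [2, Remark 3.11]. We do not claim that the exponent in Corollary 3.3 or the statistical rate in Corollary 4.2 is optimal. We have not analyzed the cost of solving the reduced problem. Finally, the localization argument uses a Gaussian reference and a linear $\psi$, although Theorem 3.2 requires neither.

## Appendix A. Proofs for the lower bounds

*Proof of Theorem 3.4, part 1.* First let $d=1$ and $\mathcal V=\ell^2$. Set
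$$\Sigma=\operatorname{diag}(\sigma_i),\qquad\sigma_i=e^{1-\sqrt i},\qquad\psi(u)=\sum_{i\ge1}\sigma_i^{1/2}u_i,\qquad\beta=\sum_{i\ge1}\sigma_i^2.$$
Let $\nu=\sqrt2\,e^{-\psi^2/(2\beta)}\mu$. This is a centered Gaussian measure with $M^2=1/2$. Its covariance is $\Sigma'=\Sigma-vv^*/(2\beta)$, where $v_i=\sigma_i^{3/2}$.

By [2, Theorem 3.9], $T$ is a bounded self-adjoint operator with $T\Sigma T=\Sigma'$. Thus $H=I-T$ satisfies
$$H\Sigma+\Sigma H=\frac{vv^*}{2\beta}+H\Sigma H\succeq\frac{vv^*}{2\beta}.$$
Let $H_n$ and $\Sigma_n$ be the leading $n\times n$ blocks. Since $\Sigma$ is diagonal, the inequality passes to these blocks. The identity
$$H_n=\int_0^\infty e^{-t\Sigma_n}(H_n\Sigma_n+\Sigma_nH_n)e^{-t\Sigma_n}\,\mathrm dt$$
then gives
$$H_n\succeq\frac1{4\beta}\Sigma_n\Gamma\Sigma_n,\qquad\Gamma_{ij}=\frac{2\sqrt{\sigma_i\sigma_j}}{\sigma_i+\sigma_j}. \tag{A.1}$$

The matrix $\Gamma$ is positive definite. Cauchy's determinant formula gives
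$$(\Gamma^{-1})_{ii}=\prod_{j\ne i}\Big(\frac{\sigma_i+\sigma_j}{\sigma_i-\sigma_j}\Big)^2=\prod_{j\ne i}\coth^2\frac{|\sqrt i-\sqrt j|}2.$$
For $i,j\le n$ we have $|\sqrt i-\sqrt j|\ge|i-j|/(2\sqrt n)$. Therefore
$$\log(\Gamma^{-1})_{ii}\le4\sum_{k\ge1}\log\coth\frac k{4\sqrt n}\le16\sqrt n\int_0^\infty\log\coth t\,\mathrm dt=2\pi^2\sqrt n.$$
The least eigenvalue of $\Gamma$ is at least $1/\operatorname{tr}\Gamma^{-1}\ge n^{-1}e^{-2\pi^2\sqrt n}$. Test $H\Sigma^{1/2}$ on vectors supported on the first $n$ coordinates. By (A.1), its $n$th singular value satisfies
$$s_n\ge\frac{\sigma_n^{5/2}}{4\beta n}e^{-2\pi^2\sqrt n}\ge c\,e^{-24\sqrt n}.$$

For general $d$, take the product of $d$ copies of this example. Each singular value is then repeated $d$ times. Suppose that $G-I$ takes values in the range of an orthogonal projection $P$ of rank $r$, and put $n=\lceil r/d\rceil+1$. The Eckart–Young theorem gives
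$$\|T-G\|_2^2\ge\|(I-P)(T-I)\Sigma^{1/2}\|_{\rm HS}^2\ge(nd-r)s_n^2\ge d\,s_n^2.$$
The claim follows from $\sqrt n\le\sqrt{r/d}+\sqrt2$. ∎

*Proof of Theorem 3.4, part 2.* Here $E_m$ is the first coordinate axis for every $m$. Let $\gamma=\mathcal N(0,1)$. Fix an even, smooth, bounded function $\chi$ with bounded derivative, vanishing on $[-1,1]$, such that $\int\chi^2\,\mathrm d\gamma=1$. Put
$$e_\theta=(\cos\theta,\sin\theta),\qquad\nu_\theta(\mathrm du)=\chi(\langle u,e_\theta\rangle)^2\,\mu(\mathrm du).$$
The Gaussian logarithmic Sobolev inequality [11], applied in $u_2$ for each fixed $u_1$, gives
$$\mathcal E\le2\sin^2\theta\int(\chi')^2\,\mathrm d\gamma\le C\theta^2.$$

The OT map is $T(u)=u+h(\langle u,e_\theta\rangle)e_\theta$, where $t\mapsto t+h(t)$ is the increasing transport from $\gamma$ to $\chi^2\gamma$. In particular,
$$\|Q_m(T-I)\|_2=\sin\theta\,\|h\|_{L^2(\gamma)}\ge c\theta.$$

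By symmetry, $t+h(t)\ge1$ for $t>0$ and $t+h(t)\le-1$ for $t<0$. Fix $u_1$ with $|u_1|\le\theta/2$. For $u_2\in[1,2]$ we have $\langle u,e_\theta\rangle\in(0,1/2)$, so $h\ge1/2$ there. Similarly, $h\le-1/2$ for $u_2\in[-2,-1]$. Whatever the value of $\rho(u_1)$, the error $\|T(u)-u-\rho(u_1)\|$ is at least $1/2$ throughout one of these two intervals. Hence
$$\|T-I-\rho\circ\psi\|_2^2\ge\tfrac14\,\gamma([1,2])\,\gamma([-\theta/2,\theta/2])\ge c\theta.\qquad∎$$

In this example, take $m$ so large that $\alpha\le C\theta$. The coupling constructed in Section 5.3 then has $\zeta\le C\theta$, while $\|Y-T(X)\|_2\ge c\sqrt\theta-C\theta$. Both $K$ and $W$ are independent of $\theta$. So Theorem 3.2 fails with any power of $\zeta$ greater than one.

## References

[1] L. Ambrosio, N. Gigli, and G. Savaré, *Gradient Flows in Metric Spaces and in the Space of Probability Measures*, 2nd ed., Birkhäuser, 2008.

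[2] R. Baptista, B. Hosseini, and A. W. Hsu, *Approximating measures on function spaces: Transport and truncation*, arXiv:2609.17802, 2026.

[3] B. Beckermann and A. Townsend, *On the singular values of matrices with displacement structure*, SIAM J. Matrix Anal. Appl., 38 (2017).

[4] M. C. Brennan, D. Bigoni, O. Zahm, A. Spantini, and Y. Marzouk, *Greedy inference with structure-exploiting lazy maps*, NeurIPS, 2020.

[5] G. Carlier, *Fenchel–Young inequality with a remainder and applications to convex duality and optimal transport*, SIAM J. Optim., 33 (2023).

[6] A. Delalande and Q. Mérigot, *Quantitative stability of optimal transport maps under variations of the target measure*, Duke Math. J., 172 (2023).

[7] D. Feyel and A. S. Üstünel, *Monge–Kantorovitch measure transportation and Monge–Ampère equation on Wiener space*, Probab. Theory Related Fields, 128 (2004).

[8] W. Ford, *Quantitative stability, coercivity and uniqueness of optimal transport plans*, arXiv:2609.35574, 2026.

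[9] N. Fournier and A. Guillin, *On the rate of convergence in Wasserstein distance of the empirical measure*, Probab. Theory Related Fields, 162 (2015).

[10] N. Gigli, *On Hölder continuity-in-time of the optimal transport map towards measures along a curve*, Proc. Edinb. Math. Soc., 54 (2011).

[11] L. Gross, *Logarithmic Sobolev inequalities*, Amer. J. Math., 97 (1975).

[12] X. Jin, K. Chan, and R. P. Ghosh, *Sieve estimation of optimal transport maps from paired data in Gaussian spaces*, arXiv:2609.09089, 2026.

[13] C. Letrouit and T. Manole, *Sharp stability of Brenier potentials and its link to Poincaré inequalities*, arXiv:2610.37659, 2026.

[14] W. Li and R. H. Nochetto, *Quantitative stability and error estimates for optimal transport plans*, IMA J. Numer. Anal., 41 (2021).

[15] R. J. McCann, *A convexity principle for interacting gases*, Adv. Math., 128 (1997).

[16] Q. Mérigot, *Sharp stability of Brenier maps via quantitative regularity of potentials*, preprint, 2026.

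[17] B. Muzellec and M. Cuturi, *Subspace detours: Building transport plans that are optimal on subspace projections*, NeurIPS, 2019.

[18] J. Niles-Weed and P. Rigollet, *Estimation of Wasserstein distances in the spiked transport model*, Bernoulli, 28 (2022).

[19] OpenAI, *Sharp one-third stability of Brenier maps*, preprint, github.com/openai/math, 2026.

[20] D. Ponnoprat and M. Imaizumi, *Minimax rates of estimation for optimal transport map between infinite-dimensional spaces*, arXiv:2505.13570, 2025.

[21] Y. Ruan, *Sharp potential and Brenier map $W_2$-stability for log-concave sources*, arXiv:2610.39272, 2026.

[22] S. Shmueli, P. Drineas, and H. Avron, *Low-rank updates of matrix square roots*, Numer. Linear Algebra Appl., 31 (2024).

[23] M. Talagrand, *Transportation cost for Gaussian and other product measures*, Geom. Funct. Anal., 6 (1996).

[24] C. Villani, *Optimal Transport: Old and New*, Springer, 2009.

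[25] S. Wang and X. Wang, *Quantitative stability of optimal transport via regularization*, arXiv:2610.09640, 2026.

[26] S. Wang and X. Wang, *One-third Hölder stability of optimal transport maps from log-concave sources*, arXiv:2611.05534, 2026.

[27] O. Zahm, T. Cui, K. Law, A. Spantini, and Y. Marzouk, *Certified dimension reduction in nonlinear Bayesian inverse problems*, Math. Comp., 91 (2022).
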